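\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem {theorem} {Theorem}
\newtheorem {lemma}  [theorem]{Lemma}

\newcommand{\bbox}{\ \hfill\rule[-1mm]{2mm}{3.2mm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\def\div{{\rm div}}
\def\dist{{\rm dist}}

\title{\sc On the stability of periodic orbits given by degenerate equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma$ be a $T$-periodic orbit of a $\mathcal{C}^1$ system $\dot q=\mathbf{F}(q)$ in $\R^n$. Let $f$ be a $\mathcal{C}^1$ map with values in $\R^r$ which vanishes on $\gamma$ and satisfies $Df\,\mathbf{F}=Kf$. The cofactor $K$ is known to give the characteristic multipliers of $\gamma$ when $f=0$ consists of $n-1$ transversal hypersurfaces.
\par
We remove the transversality hypothesis. For a planar invariant curve with cofactor $k$ we prove that $\int_0^T\div\,dt=\frac1m\int_0^Tk\,dt$, where $m\in[1,\infty]$ is the order of vanishing of $f$ on $\gamma$. In any dimension, if $\gamma$ is isolated in $f=0$, the monodromy of $K$ and the restriction of $f$ to one section determine the moduli of all the multipliers. For smooth equations of finite multiplicity they determine the multipliers up to roots of unity. Examples show that these conclusions are sharp. As an application, we give a hyperbolicity criterion for algebraic limit cycles of any degree in quadratic systems.
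\end{abstract}

\section{Introduction \label{sect1}}

Our object of study is a {\em differential system}
\begin{equation}
\dot q=\mathbf{F}(q), \label{eq1}
\end{equation}
where $\mathbf{F}$ is of class $\mathcal{C}^1$ in an open set $\mathcal{U}\subseteq\R^n$, $n\geq2$. We write $\Phi_t$ for its flow and $\div$ for its divergence, and we fix a periodic orbit $\gamma(t)=\Phi_t(p_0)$ of minimal period $T$.
\par
Let $\Sigma$ be a hyperplane through $p_0$ transversal to $\mathbf{F}(p_0)$. We identify it with $\R^d$, $d=n-1$, taking $p_0$ as the origin. The {\em Poincar\'e map} $\Pm(\xi)=\Phi_{\tau(\xi)}(\xi)$, where $\tau$ is the return time, is a local $\mathcal{C}^1$ diffeomorphism of $\Sigma$. The eigenvalues $\mu_1,\dots,\mu_d$ of $D\Pm(0)$ are the {\em multipliers} of $\gamma$, and $\gamma$ is {\em hyperbolic} if none of them has modulus one. By Liouville's formula,
\[ \sum_{i=1}^d\log|\mu_i|=\int_0^T\div(\gamma(t))\,dt. \]

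Throughout the paper $f:\mathcal{U}\to\R^r$ is a $\mathcal{C}^1$ map such that
\begin{equation}
Df(q)\,\mathbf{F}(q)=K(q)f(q),\qquad \gamma\subseteq\{f=0\}, \label{ci}
\end{equation}
for some continuous $r\times r$ matrix $K$, called the {\em cofactor}. Its {\em monodromy} is $M=Y(T)$, where $\dot Y=K(\gamma(t))Y$ and $Y(0)=I$. When $r=1$ we write $k$ for $K$, so that $M=\exp\int_0^Tk(\gamma(t))\,dt$.
\par
The next result is due to Giacomini and Grau for $n=2$, and to Gasull, Giacomini and Grau for general $n$.

\begin{theorem} {\sc \cite{GG,GGG}} \
Assume that $r=n-1$ and that $Df$ has rank $n-1$ on $\gamma$. Then $M$ is conjugate to $D\Pm(0)$. In particular, for $n=2$,
\[ \int_0^T\div(\gamma(t))\,dt=\int_0^Tk(\gamma(t))\,dt. \]
\label{thold}
\end{theorem}

The proofs differentiate $f\circ\Pm$ at the origin, so they depend on the rank condition. This is also the setting of the later applications \cite{Tudoran,GasGia,CaoLli}. Two related situations have been studied. Kvalheim and Revzen \cite{KvaRev} treat a constant cofactor near an attracting hyperbolic orbit, where resonances between $M$ and the multipliers govern the existence and uniqueness of $f$. Kruff \cite{Kruff} describes the invariant ideals of a formal vector field at a singular point.
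\par
Here we allow any number of equations and any degeneracy. Then $M$ is no longer conjugate to $D\Pm(0)$, and it need not have the same size. We show that the stability of $\gamma$ can nevertheless be recovered. The statements use four notions, none of which requires solving the variational equations.
\par
The {\em order} of $f$ on $\gamma$ is
\[ m=\sup\{a\ |\ |f(q)|=O(\dist(q,\gamma)^a)\ \mbox{near}\ \gamma\}\in[1,\infty]. \]
\par
We say that $\gamma$ is {\em isolated in $f=0$} if it has a compact neighborhood $\mathcal{V}$ containing no other zero of $f$. In that case the {\em volume exponent} of $f$ is
\[ \lambda=\liminf_{\varepsilon\to0^+}\frac{\log V(\varepsilon)}{\log\varepsilon},\qquad V(\varepsilon)={\rm vol}\{q\in\mathcal{V}\ |\ |f(q)|<\varepsilon\}. \]
Since $f$ is Lipschitz near $\gamma$, we have $V(\varepsilon)\geq c\,\varepsilon^{n-1}$ for small $\varepsilon$, so $0\leq\lambda\leq n-1$.
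\par
Let $g=f|_\Sigma$ and $Z=\{g=0\}$. Let $E\subseteq\R^d$ be the linear span of the tangent cone of $Z$ at $0$, that is, of the limits of sequences $t_j\xi_j$ with $t_j>0$, $\xi_j\in Z$ and $\xi_j\to0$. We shall see that $D\Pm(0)$ preserves $E$. Its eigenvalues on $\R^d/E$ are the {\em normal multipliers}. If $\gamma$ is isolated in $f=0$, then $E=0$ and every multiplier is normal.
\par
Finally, a {\em model} is a germ $\varphi$ of $\mathcal{C}^1$ diffeomorphism of $(\R^d,0)$ such that
\begin{equation}
g(\varphi(\xi))=Mg(\xi)+o(|g(\xi)|)\qquad\mbox{as }\xi\to0. \label{model}
\end{equation}
This condition involves only $g$ and $M$. Models always exist, because $\Pm$ is one. Our main result says that any model can be used in place of $\Pm$ to compute the moduli of the normal multipliers.
\par
As an illustration, put $s=x^2+y^2-1$, take arbitrary $\mathcal{C}^1$ functions $a$ and $b$ on $\R^3$, and consider
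\[ \dot x=-y+x(as-bz^3),\quad \dot y=x+y(as-bz^3),\quad \dot z=(x^2+y^2)(az+bs). \]
The circle $s=z=0$ is a periodic orbit, and $f=s^2+z^4$ satisfies (\ref{ci}) with $k=4a(x^2+y^2)$. There is a single equation and its gradient vanishes on the orbit, so Theorem \ref{thold} does not apply. The map $(s,z)\mapsto(M^{1/2}s,M^{1/4}z)$ is a model. Hence the two multipliers have moduli $M^{1/2}$ and $M^{1/4}$, and $\int_0^T\div\,dt=\frac34\int_0^Tk\,dt$.
\par
Section \ref{sect2} states and proves the two main theorems. Section \ref{sect3} applies the planar one to quadratic systems, and the Appendix contains the examples on sharpness.

\section{Main results \label{sect2}}

\begin{theorem}
Let $n=2$ and $r=1$, and assume that $f$ is not identically zero in any neighborhood of $\gamma$. Then, with the convention $1/\infty=0$,
\begin{equation}
\int_0^T\div(\gamma(t))\,dt=\frac1m\int_0^Tk(\gamma(t))\,dt. \label{eqplane}
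\end{equation}
\label{thplane}
\end{theorem}

\begin{theorem}
Let $n\geq2$ and $r\geq1$, and let $f$ satisfy {\rm (\ref{ci})}.
\begin{itemize}
\item[{\rm (a)}] For every model $\varphi$, the eigenvalues of $D\varphi(0)$ on $\R^d/E$ have the same moduli as the normal multipliers, counted with multiplicity. In particular, if $\gamma$ is isolated in $f=0$, then $g$ and $M$ determine the moduli of all the multipliers.

\item[{\rm (b)}] For every normal multiplier $\mu$ with $|\mu|\neq1$, there are an eigenvalue $\nu$ of $M$ and a real number $a\geq1$ with $|\nu|=|\mu|^a$. The same holds when $|\mu|=1$, provided that
\begin{equation}
|g(\xi)|\geq c\,\dist(\xi,Z)^L\quad\mbox{near $0$, for some }c>0,\ L\geq1. \label{loj}
\end{equation}
If {\rm (\ref{loj})} holds and $\gamma$ is isolated in $f=0$, one can take $a\leq L$.

\item[{\rm (c)}] If $r=1$ and $\gamma$ is isolated in $f=0$, then
\begin{equation}
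\int_0^T\div(\gamma(t))\,dt=\lambda\int_0^Tk(\gamma(t))\,dt. \label{eqvol}
\end{equation}

\item[{\rm (d)}] Assume that $\mathbf{F}$, $f$ and $K$ are $\mathcal{C}^\infty$, and that the Taylor series of the components of $g$ generate an ideal of finite codimension $\ell$ in $\C[[\xi]]$. Then, for every multiplier $\mu$, one of $\mu,\mu^2,\dots,\mu^\ell$ is an eigenvalue of $M$. Moreover, let $\varphi$ be a $\mathcal{C}^\infty$ model with $g\circ\varphi=Ng$, where $N$ is a $\mathcal{C}^\infty$ matrix and $N(0)=M$. Then $D\varphi(0)^j$ and $D\Pm(0)^j$ have the same eigenvalues, counted with multiplicity, for some $j\geq1$.
\end{itemize}
\label{thmain}
\end{theorem}

Inequality (\ref{loj}) is \L ojasiewicz's inequality, and it holds for every analytic $f$ \cite{Loj}. So an orbit which is isolated in an analytic set $f=0$ is hyperbolic whenever $M$ has no eigenvalue of modulus one. The planar identity of Theorem \ref{thold} is the case $m=1$ of (\ref{eqplane}), and also the case $\lambda=1$ of (\ref{eqvol}).
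\par
The proofs rely on two classical facts. The first concerns a germ $\varphi$ of $\mathcal{C}^1$ diffeomorphism of $(\R^d,0)$. Let $\rho$ be the modulus of an eigenvalue of $D\varphi(0)$, and let $E_\rho$ be the real generalized eigenspace of all the eigenvalues of that modulus. There is a $\mathcal{C}^1$ manifold $W_\rho$ through $0$, tangent to $E_\rho$ and locally invariant under $\varphi$ and $\varphi^{-1}$. It is the intersection of a pseudo-stable and a pseudo-unstable manifold, see \cite[Section 5]{HPS}. Consequently, for each $\varepsilon>0$ there is a norm such that
\begin{equation}
\rho e^{-\varepsilon}\|\xi\|\leq\|\varphi(\xi)\|\leq\rho e^{\varepsilon}\|\xi\|\qquad\mbox{for $\xi\in W_\rho$ near $0$.} \label{eqW}
\end{equation}
\par
The second is Perron's theorem for systems \cite{Pituk}. If $v_{j+1}=(B+B_j)v_j$, with $B_j\to0$ and all $v_j\neq0$, then $\lim|v_j|^{1/j}$ exists and is the modulus of an eigenvalue of $B$. It applies to any sequence of nonzero vectors with $v_{j+1}=Bv_j+o(|v_j|)$.

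\begin{lemma}
There is a continuous matrix $N(\xi)$ with $N(0)=M$ such that $g(\Pm(\xi))=N(\xi)g(\xi)$ near $0$. It is $\mathcal{C}^\infty$ if $\mathbf{F}$ and $K$ are. Moreover, $m=\sup\{a\ |\ |g(\xi)|=O(|\xi|^a)\}$, and $g$ vanishes identically near $0$ only if $f$ does so near $\gamma$.
\label{lemsec}
\end{lemma}
{\em Proof.} Let $Y(t,q)$ solve $\dot Y=K(\Phi_t(q))Y$ with $Y(0,q)=I$. By (\ref{ci}), $f(\Phi_t(q))$ solves the same linear system, so $f(\Phi_t(q))=Y(t,q)f(q)$. We take $N(\xi)=Y(\tau(\xi),\xi)$.
\par
Every point $q$ near $\gamma$ is $\Phi_t(\xi)$ for some small $\xi\in\Sigma$ and some $t\in[0,2T]$. Then $|f(q)|$ is comparable to $|g(\xi)|$ and $\dist(q,\gamma)$ is comparable to $|\xi|$, with uniform constants. This gives the last two assertions. \bbox
\newline

Let $\mathcal{G}$ be the set of pairs $(\varphi,B)$, where $\varphi$ is a germ of $\mathcal{C}^1$ diffeomorphism of $(\R^d,0)$, $B$ is an invertible $r\times r$ matrix, and $g\circ\varphi=Bg+o(|g|)$. For such a pair, $|g\circ\varphi|$ is comparable to $|g|$ near $0$. It follows that $\mathcal{G}$ is a group under $(\varphi,B)(\psi,C)=(\varphi\circ\psi,BC)$. It also follows that $\varphi$ preserves the germ of $Z$, so $D\varphi(0)$ preserves $E$. By Lemma \ref{lemsec}, $(\Pm,M)\in\mathcal{G}$.

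\begin{lemma}
Assume that $r=1$ and $m<\infty$. Then
\[ m\,\min_i\log|\mu_i|\ \leq\ \int_0^Tk(\gamma(t))\,dt\ \leq\ m\,\max_i\log|\mu_i|. \]
\label{lemineq}
\end{lemma}
{\em Proof.} Write $\kappa$ for the integral, $\chi=\max_i\log|\mu_i|$ and $\theta=1/(|\chi|+2)$. Given $\varepsilon\in(0,1)$, there are a norm and a ball around $0$ in which
\[ \|\Pm(\xi)\|\leq e^{\chi+\varepsilon}\|\xi\|,\qquad |g(\Pm(\xi))|\geq e^{\kappa-\varepsilon}|g(\xi)|,\qquad |g(\xi)|\leq\|\xi\|^{m-\varepsilon}. \]
By the definition of $m$, there are points $\xi\neq0$ arbitrarily close to $0$ with $|g(\xi)|\geq\|\xi\|^{m+\varepsilon}$. For such a point put $j=\lfloor\theta\log(1/\|\xi\|)\rfloor$. The first $j$ iterates of $\xi$ have norm at most $\|\xi\|^\theta$, so they stay in the ball when $\xi$ is small. Therefore
\[ \|\xi\|^{m+\varepsilon}e^{j(\kappa-\varepsilon)}\leq|g(\Pm^j(\xi))|\leq\left(\|\xi\|\,e^{j(\chi+\varepsilon)}\right)^{m-\varepsilon}. \]
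We take logarithms, divide by $\log(1/\|\xi\|)$ and let $\xi\to0$, obtaining
\[ -(m+\varepsilon)+\theta(\kappa-\varepsilon)\leq(m-\varepsilon)\left(\theta(\chi+\varepsilon)-1\right). \]
Letting $\varepsilon\to0$ gives $\kappa\leq m\chi$. The same argument for $(\Pm^{-1},M^{-1})$ gives the other inequality. \bbox

\begin{lemma}
Let $(\varphi,B)\in\mathcal{G}$, and let $\rho$ be the modulus of an eigenvalue of $D\varphi(0)$ on $\R^d/E$. If $\rho\neq1$, or if {\rm (\ref{loj})} holds, then $B$ has an eigenvalue of modulus $\rho^a$ with $a\geq1$. If {\rm (\ref{loj})} holds and $0$ is isolated in $Z$, one can take $a\leq L$.
\label{lemeig}
\end{lemma}
{\em Proof.} There is a vector $v\in E_\rho\setminus E$. We choose a $\mathcal{C}^1$ arc in $W_\rho$ which starts at $0$ with tangent $v$. Since $v$ is not in the tangent cone of $Z$, the points $\xi$ of the arc near $0$ satisfy
\begin{equation}
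\dist(\xi,Z)\geq c_1|\xi|,\qquad c_1>0. \label{arc}
\end{equation}
\par
Suppose first that $\rho\neq1$. Passing to $(\varphi^{-1},B^{-1})$ if necessary, we may assume $\rho<1$. Take $\xi\neq0$ on the arc, close to $0$, and put $\xi_j=\varphi^j(\xi)$. By (\ref{eqW}), $|\xi_j|^{1/j}\to\rho$. The vectors $v_j=g(\xi_j)$ are nonzero and satisfy $v_{j+1}=Bv_j+o(|v_j|)$. Hence $|v_j|^{1/j}\to|\nu|$ for an eigenvalue $\nu\neq0$ of $B$. As $g$ is Lipschitz and $g(0)=0$, we get $|\nu|\leq\rho$, that is, $a\geq1$. If (\ref{loj}) holds and $0$ is isolated in $Z$, then $|v_j|\geq c|\xi_j|^L$, so $a\leq L$.
\par
Now let $\rho=1$, assume (\ref{loj}), and suppose that $B$ has no eigenvalue of modulus one. We split $\R^r=E^s\oplus E^u$ and choose $b>1$ and norms such that $|Bw|\geq b^2|w|$ on $E^u$ and $|B^{-1}w|\geq b^2|w|$ on $E^s$. We use the norm $|w|=\max(|w^s|,|w^u|)$ on $\R^r$.
\par
If $\xi$ is small and $|g(\xi)^u|\geq|g(\xi)^s|$, then the relation $g\circ\varphi=Bg+o(|g|)$ gives
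\[ |g(\varphi(\xi))^u|\geq b\,|g(\xi)|\geq|g(\varphi(\xi))^s|. \]
So the unstable component remains dominant, and $|g|$ grows at least by the factor $b$. If the stable component is dominant, the same holds for $\varphi^{-1}$ with the roles of the components exchanged.
\par
Fix $\varepsilon<(\log b)/L$ and a ball $\|\xi\|\leq\delta$ in which these estimates and (\ref{eqW}) are valid. For $\xi$ on the arc, let $j=\lfloor\varepsilon^{-1}\log(\delta/\|\xi\|)\rfloor$. The first $j$ forward and backward iterates of $\xi$ remain in the ball. By (\ref{loj}) and (\ref{arc}), at one of the two points $\varphi^{\pm j}(\xi)$ we have
\[ |g|\ \geq\ b^j|g(\xi)|\ \geq\ c_2\|\xi\|^{L-(\log b)/\varepsilon}, \]
with $c_2>0$ independent of $\xi$. The right-hand side tends to infinity as $\xi\to0$, whereas $g$ is bounded in the ball. This contradiction shows that $B$ has an eigenvalue of modulus one. \bbox
\newline

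The next lemma rests on Burnside's trace argument. Groups whose eigenvalues all have modulus one were studied by Conze and Guivarc'h \cite{ConGui}.

\begin{lemma}
Let $\Gamma$ be a group of invertible complex matrices and $H$ a normal subgroup. Let $A,A'\in\Gamma$ satisfy $A^{-1}A'\in H$.
\begin{itemize}
\item[{\rm (i)}] If every eigenvalue of every element of $H$ has modulus one, then the eigenvalues of $A$ and $A'$ have the same moduli.
\item[{\rm (ii)}] If the eigenvalues of the elements of $H$ lie in a finite set, then $A^j$ and $(A')^j$ have the same eigenvalues for some $j\geq1$.
\end{itemize}
In both cases eigenvalues are counted with multiplicity.
\label{lemgroup}
\end{lemma}
{\em Proof.} We put $\Gamma$ in block triangular form with irreducible diagonal blocks. It suffices to treat each block, taking in (ii) the product of the exponents $j$. So we may assume that $\Gamma$ is irreducible.
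\par
By Clifford's theorem, the space is a direct sum of irreducible $H$-modules. By Burnside's theorem, on a summand of dimension $e$ there are $h_1,\dots,h_{e^2}\in H$ which form a basis of the endomorphisms. Both theorems can be found in \cite[Chapter 1]{Weh}. On this summand, the numbers ${\rm tr}(hh_i)$ are linear coordinates of $h\in H$. They have modulus at most $e$ in case (i), and they take finitely many values in case (ii). Thus $H$ is bounded in case (i) and finite in case (ii).
\par
Since $H$ is normal, $S_j=A^{-j}(A')^j$ belongs to $H$ for all $j$. In case (i), $S_j$ and $S_j^{-1}$ are bounded. By Gelfand's formula, the $i$-th exterior powers of $A$ and $A'$ then have the same spectral radius, for every $i$. That radius is the product of the $i$ largest moduli of eigenvalues, which proves (i). In case (ii) we have $S_j=S_{j'}$ for some $j<j'$, whence $A^{j'-j}=(A')^{j'-j}$. \bbox
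\newline

The grading used in the last lemma is the usual one of Poincar\'e--Dulac theory. See \cite{Kruff} for its use with invariant ideals of vector fields.

\begin{lemma}
Let $g$ be as in Theorem {\rm \ref{thmain}(d)}. Let $\varphi$ be a germ of $\mathcal{C}^\infty$ diffeomorphism of $(\R^d,0)$ with $g\circ\varphi=Ng$, where $N$ is $\mathcal{C}^\infty$. Then every eigenvalue $\alpha$ of $D\varphi(0)$ has a power $\alpha^a$, $1\leq a\leq\ell$, which is an eigenvalue of $N(0)$.
\label{lemjet}
\end{lemma}
{\em Proof.} Let $\mathcal{I}$ be the ideal generated by the components of $g$, and let $\mm$ be the maximal ideal of $\C[[\xi]]$. As $\mathcal{I}$ has codimension $\ell$, it contains $\mm^\ell$. Hence $\mm^{\ell+1}\subseteq\mm\mathcal{I}$, and we may work in the finite-dimensional algebra $R=\C[[\xi]]/\mm^{\ell+1}$.
\par
The automorphism $\sigma(h)=h\circ\varphi$ of $R$ preserves $\mm$ and $\mathcal{I}$. Its eigenvalues on $\mm/\mm^2$ are the eigenvalues $\alpha_1,\dots,\alpha_d$ of $D\varphi(0)$. The space $\mathcal{I}/\mm\mathcal{I}$ is spanned by the classes of the components of $g$, so the eigenvalues of $\sigma$ on it are eigenvalues of $N(0)$.
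\par
Let $R_\alpha$ denote the generalized eigenspaces of $\sigma$. Since $\sigma$ is multiplicative, $R_\alpha R_{\alpha'}\subseteq R_{\alpha\alpha'}$. We choose $y_i\in\mm\cap R_{\alpha_i}$ projecting to a basis of $\mm/\mm^2$, and $h_j\in\mathcal{I}\cap R_{\nu_j}$ projecting to a basis of $\mathcal{I}/\mm\mathcal{I}$. Each $\nu_j$ is an eigenvalue of $N(0)$, and the $h_j$ generate $\mathcal{I}$ by Nakayama's lemma. The monomials $y^\beta$ with $|\beta|\leq\ell$ form a basis of $R$, and $y^\beta$ can occur in $h_j$ only if $\alpha_1^{\beta_1}\cdots\alpha_d^{\beta_d}=\nu_j$.
\par
Now $y_i^\ell\in\mathcal{I}$. Setting the other $y$'s equal to zero, we see that some $h_j$ contains a monomial $y_i^a$ with $1\leq a\leq\ell$. Hence $\alpha_i^a=\nu_j$. \bbox
\newline

{\em Proof of Theorem {\rm \ref{thplane}}.} There is only one multiplier $\mu$, and $\log\mu=\int_0^T\div\,dt$. If $m<\infty$, identity (\ref{eqplane}) is Lemma \ref{lemineq}.
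\par
If $m=\infty$, we must show that $\mu=1$. Otherwise, reversing time if necessary, we have $\mu<1$. By Lemma \ref{lemsec} there is a point $\xi$, as close to $0$ as we wish, with $g(\xi)\neq0$. Its iterates satisfy $|\Pm^j(\xi)|\leq\rho^j|\xi|$ and $|g(\Pm^j(\xi))|\geq c^j|g(\xi)|$ for some $\rho<1$ and $c>0$. So $|g(\xi)|=O(|\xi|^a)$ fails as soon as $\rho^a<c$, and $m$ is finite, a contradiction. \bbox
\newline

{\em Proof of Theorem {\rm \ref{thmain}}.} (a) Let $\Gamma$ be the group of maps induced on $\R^d/E$ by $D\psi(0)$, for $(\psi,B)\in\mathcal{G}$. Let $H$ be the normal subgroup coming from the pairs with $B=I$. Since $\rho^a\neq1$ when $\rho\neq1$ and $a\geq1$, Lemma \ref{lemeig} shows that all the eigenvalues of the elements of $H$ have modulus one. If $\varphi$ is a model, then $(\Pm^{-1}\circ\varphi,I)\in\mathcal{G}$, and Lemma \ref{lemgroup}(i) gives the result.
\par
(b) This is Lemma \ref{lemeig} for the pair $(\Pm,M)$.
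\par
(c) Put $\kappa=\int_0^Tk\,dt$ and $\Delta=\int_0^T\div\,dt$. Reversing time changes both signs, so we may assume that either $\kappa>0$, or $\kappa=0$ and $\Delta\geq0$.
\par
The sets $\{q\in\mathcal{V}\ |\ |f(q)|<\varepsilon\}$ shrink to $\gamma$ as $\varepsilon\to0$. We have $f(\Phi_{\pm T}(q))=f(q)\exp\int_0^{\pm T}k(\Phi_t(q))\,dt$. At every point of $\gamma$ this exponential equals $e^{\pm\kappa}$, and the Jacobian of $\Phi_{\pm T}$ equals $e^{\pm\Delta}$. So, for each $\eta>0$ and all small $\varepsilon$,
\[ V(\varepsilon e^{\pm\kappa+\eta})\geq e^{\pm\Delta-\eta}\,V(\varepsilon). \]
For the nondecreasing function $u(s)=-\log V(e^{-s})$ and large $s$, this reads
\[ u(s+\kappa+\eta)\geq u(s)+\Delta-\eta,\qquad u(s+\kappa-\eta)\leq u(s)+\Delta+\eta. \]
Iterating the first inequality gives
\[ \lambda=\liminf_{s\to\infty}\frac{u(s)}{s}\geq\frac{\Delta-\eta}{\kappa+\eta}. \]
If $\kappa=0$, then $0\leq\Delta\leq(\lambda+1)\eta$ for all $\eta>0$. As $\lambda$ is finite, $\Delta=0$. If $\kappa>0$, iterating the second inequality with $\eta<\kappa$ gives $\lambda\leq(\Delta+\eta)/(\kappa-\eta)$, and letting $\eta\to0$ we get $\lambda=\Delta/\kappa$. In both cases (\ref{eqvol}) holds.
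\par
(d) The first assertion follows from Lemmas \ref{lemsec} and \ref{lemjet}. For the second, we use the subgroup of $\mathcal{G}$ formed by the pairs $(\psi,N(0))$ with $\psi$ and $N$ of class $\mathcal{C}^\infty$ and $g\circ\psi=Ng$. Let $\Gamma$ be the group of their linear parts $D\psi(0)$, and let $H$ be the normal subgroup coming from $N(0)=I$. By Lemma \ref{lemjet}, the eigenvalues of the elements of $H$ are roots of unity of order at most $\ell$. Since $D\Pm(0)^{-1}D\varphi(0)\in H$, Lemma \ref{lemgroup}(ii) concludes the proof. \bbox

\section{Hyperbolicity of algebraic limit cycles of any degree in quadratic systems \label{sect3}}

We now take a quadratic system $\dot x=P(x,y)$, $\dot y=Q(x,y)$ with an invariant algebraic curve $f=0$, where $f$ is a nonconstant real polynomial. The cofactor $k$ has degree at most one. We exclude straight lines, that is, we assume that $f$ is not a constant times a power of a polynomial of degree one.
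\par
In \cite{GG} the known algebraic limit cycles were shown to be hyperbolic one family at a time, by parameterizing their ovals. The criterion below needs neither a parameterization nor a bound on the degree. Its hypothesis is that $k$ has degree one and
\begin{equation}
\alpha P+\beta Q=k\,h \label{iso}
\end{equation}
for some real $(\alpha,\beta)\neq(0,0)$ and some polynomial $h$.
\par
This holds whenever $k\not\equiv0$ and the curve misses two distinct singular points in $\C^2$. Indeed, $k$ vanishes at both points by (\ref{ci}). The restrictions of $P$ and $Q$ to the line $k=0$ then share two roots, so they are linearly dependent.
\par
Under this two-point condition, Chavarriga and Garc\'{\i}a \cite[Theorem 2.4]{ChaGar} proved that all limit cycles lie on the curve. What we add is hyperbolicity, uniqueness around each singular point, and a formula for the exponent. Hyperbolicity in the presence of two invariant curves is studied in \cite{GasGia,CaoLli}.

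\begin{theorem}
Assume {\rm (\ref{iso})} and that the system has a limit cycle. Then every periodic orbit $\gamma$ lies on $f=0$, is hyperbolic, and is the only periodic orbit around the singular point $p$ which it encloses. If $k(p)=0$, then
\begin{equation}
\int_0^T\div(\gamma(t))\,dt=\pm\frac Jm\iint_\Omega\frac{dx\,dy}{h^2},\qquad J=\alpha\frac{\partial h}{\partial y}-\beta\frac{\partial h}{\partial x}\neq0, \label{area}
\end{equation}
where $\Omega$ is the interior of $\gamma$ and the sign is $+$ for counterclockwise motion.
\label{thquad}
\end{theorem}
{\em Proof.} We use the following classical facts on quadratic systems \cite{Coppel}. The region $\Omega$ is convex and contains exactly one singular point $p$. The linear part at $p$ is nonsingular. Nested periodic orbits have the same orientation.
\par
Let $u=\alpha x+\beta y$, so that $\dot u=kh$ and $h$ has degree at most one. Suppose that $J=0$. Then $h=au+b$ for some constants $a$ and $b$. If $a\neq0$, the line $h=0$ is invariant, so it misses every periodic orbit, and $f|h|^{-1/a}$ is a first integral. If $a=0\neq b$, then $fe^{-u/b}$ is a first integral, and if $a=b=0$, then $u$ is one. In each case the first integral is analytic and nonconstant near every periodic orbit, which excludes limit cycles. Hence $J\neq0$.
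\par
Consider a line on which $\dot u$ vanishes and which meets $\gamma$. It is not invariant, so along it the vector field is a scalar multiple of a fixed transversal vector. The scalar has opposite signs at the two points where the line cuts $\gamma$. It therefore vanishes in $\Omega$, and the line passes through $p$.
\par
If $k(p)\neq0$, it follows that $k$ has the sign of $k(p)$ on $\overline\Omega$, and so does $\int_0^Tk\,dt$. If $k(p)=0$, then $h(p)\neq0$, because otherwise the gradient of $\alpha P+\beta Q$ would vanish at $p$. Thus $h$ has no zeros in $\overline\Omega$, and Green's formula gives
\[ \int_0^Tk(\gamma(t))\,dt=\oint_\gamma\frac{du}{h}=\pm J\iint_\Omega\frac{dx\,dy}{h^2}. \]
In both cases $\int_0^Tk\,dt$ is nonzero, and its sign depends only on $p$.
\par
If $\gamma$ were not on the curve, this integral would equal $\oint_\gamma d\log|f|=0$. So $\gamma$ lies on $f=0$. A nonzero polynomial has finite order, so Theorem \ref{thplane} shows that $\gamma$ is hyperbolic and yields (\ref{area}).
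\par
Finally, all the periodic orbits around $p$ have the same stability, say attracting. If there were two, the closed annulus between them would contain no singular point. By the Poincar\'e--Bendixson theorem, a nonperiodic orbit in this annulus would tend to a periodic orbit as $t\to-\infty$, which is impossible. \bbox
\newline

Three of the five families of degree at most four listed in \cite{GG} satisfy (\ref{iso}).
\begin{itemize}
\item For Ch'in's system, $Q=x(ax+by+c)$ and $k=-2x$. Thus $-2Q=k\,(ax+by+c)$.
\item For Chavarriga's system, $P=5x+6x^2+4(1+a)xy+ay^2$, $Q=x+2y+4xy+(2+3a)y^2$ and $k=10+18x+(10+12a)y$. Thus $3P-5Q=k\,(x-y)$.
\item For the system of Chavarriga, Llibre and Sorolla, $P=2(1+2x-2ax^2+6xy)$, $Q=8-3a-14ax-2axy-8y^2$ and $k=4(2-3ax+2y)$. Thus $3aP+2Q=k\,(2+ax-2y)$.
\end{itemize}
In the last case $f=(xy+\frac12)^2+x(1-x+ax^2)$ with $0<a<\frac14$. It has no zeros inside its oval, so $k(p)=0$. The motion is clockwise and $J=-8a$. The function $\mathcal{D}(a)=\int_0^T\div\,dt$, expressed in \cite{GG} through elliptic integrals, is therefore
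\[ \mathcal{D}(a)=8a\iint_\Omega\frac{dx\,dy}{(2+ax-2y)^2}>0. \]
\par
The families of Yablonskii and Filiptsov do not satisfy (\ref{iso}), although their cycles are hyperbolic by \cite{GG}. We have not been able to decide whether every algebraic limit cycle of a quadratic system is hyperbolic. By Theorem \ref{thquad}, the curve of a counterexample would have to contain all the finite singular points, real or complex, with at most one exception.

\section*{Appendix}

The following examples show the limits of Theorems \ref{thplane} and \ref{thmain}. We use an angle $\theta$ with $\dot\theta=1$ and transversal coordinates $s$ or $(s,z)$. The orbit $\gamma$ is the circle where the transversal coordinates vanish, $T=2\pi$, and $\Sigma$ is $\theta=0$.

\subsection*{The order of vanishing}

For $\dot s=cs$ and $f=|s|^m$, with any real $m>1$, the cofactor is $mc$. So every such factor $1/m$ occurs in (\ref{eqplane}).
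\par
For $\dot s=s^3$ and $f=\exp(-1/s^2)$, the cofactor is $k=2$ and $m=\infty$. Here $\mu=1$ and $M=e^{4\pi}$. Thus (\ref{eqplane}) cannot be solved for $\int_0^Tk\,dt$ when $f$ is flat, and (\ref{loj}) cannot be dropped from Theorem \ref{thmain}(b).

\subsection*{What the cofactor does not determine}

Take $\dot s=c_1s$, $\dot z=c_2z$ and $f=s$. Then $g$ and $M$ do not depend on $c_2$. So Theorem \ref{thmain}(a) does not extend to the multipliers tangent to $Z$, and (\ref{eqvol}) fails when $\gamma$ is not isolated in $f=0$.
\par
Take $w=s+iz$ and $\dot w=(c+i\omega)w$, whose multipliers are $e^{2\pi(c\pm i\omega)}$. For $f=|w|^2$, neither $g$ nor $M$ depends on $\omega$. So in (a) the arguments of the multipliers are not determined. For $f=({\rm Re}\,w^j,{\rm Im}\,w^j)$ we have $\ell=j^2$, and $M$ is multiplication by $e^{2\pi j(c+i\omega)}$. This is unchanged when $\omega$ is replaced by $\omega+1/j$, so the roots of unity in (d) cannot be avoided.
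\par
Finally, take $\dot s=0$, $\dot z=cs$ and $f=(s,z^2)$. We can choose $K$ with the single nonzero entry $K_{21}=2cz$, so that $M=I$ for all $c$. However, $D\Pm(0)$ is a nontrivial Jordan block when $c\neq0$. So, unlike in Theorem \ref{thold}, the Jordan form of $D\Pm(0)$ is not determined.

\end{document}
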